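\documentclass{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Two Steady Flows past an Obstacle for the Three-dimensional Gross--Pitaevskii Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady subsonic Gross--Pitaevskii flows past a bounded obstacle in $\R^3$. The obstacle may be a hard body, a repulsive potential, or both. Numerical work has long indicated that the stable flow is accompanied by a second one, which represents the energy barrier against the loss of superfluidity. We prove that two flows exist for obstacles of any size and shape. A local minimizer of the action exists at every speed below a threshold, which tends to the speed of sound as the obstacle becomes weak. Moreover, at every subsonic speed, a local minimizer with nonnegative momentum forces a second solution. For star-shaped obstacles and speeds below the threshold, the first solution is a ground state and the second is of mountain pass type. Compactness comes from a Pohozaev identity and from the attraction between the stable flow and a distant travelling wave. We detect this attraction through a discontinuity of a Fourier transform, so no decay rates are needed.
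\end{abstract}

\section{Introduction}

This paper is about the existence of two finite energy solutions of
\begin{equation}\label{GP}
\left\{
\begin{aligned}
&\Delta\psi+ic\,\partial_1\psi+(1-|\psi|^2-V)\psi=0\quad\text{in }\Omega=\R^3\setminus O,\\
&\psi=0\ \text{ on }\partial O,\qquad \psi(x)\to1\ \text{ as }|x|\to\infty,
\end{aligned}
\right.
\end{equation}
where $0<c<\sqrt2$. The set $O$ is the closure of a smooth bounded open set, and $0\le V\in C_c^\infty(\R^3)$. We call the pair $(O,V)$ the obstacle. We allow $O=\emptyset$ or $V\equiv0$, but not both.

\vskip0.1in
Without an obstacle, the nonconstant solutions of \eqref{GP} are the travelling waves of Jones and Roberts \cite{JR}. Mari\c{s} \cite{Ma2} proved that in $\R^3$ a travelling wave of finite energy exists for every $c\in(0,\sqrt2)$. Bellazzini and Ruiz \cite{BR} gave another proof by a mountain pass argument, and Gravejat \cite{Gr} showed that these waves behave like dipoles at infinity.

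\vskip0.1in
With an obstacle, \eqref{GP} describes a superfluid streaming past a body or a laser beam, and $\sqrt2$ is the speed of sound. Frisch, Pomeau and Rica \cite{FPR} observed that the steady flow gives way to the emission of vortices at a critical speed. Below that speed, computations show a stable branch of steady flows together with an unstable one; see \cite{HB} for a disc and \cite{WA} for a three-dimensional object. The difference of their actions is the barrier that protects the superflow. This leads to the following problem: \textit{is a stable flow always accompanied by a second steady flow?}

\vskip0.1in
In dimension one, two solutions were found by Hakim \cite{Ha} and by Mari\c{s} \cite{Ma1}. In higher dimensions the first solution has been constructed for small speeds \cite{AB} and for small potentials \cite{BGS}. Lin and Wei \cite{LW} obtained a second solution in the plane by gluing, in a singular limit where the obstacle is much larger than the healing length. We know of no published proof of a second solution for a given obstacle in more than one dimension. We give such a proof in $\R^3$.

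\vskip0.1in
We write $\psi=1+u$, $u=f+ig$, $\eta=1-|\psi|^2$, $x'=(0,x_2,x_3)$ and $\nabla'=(\partial_2,\partial_3)$. Functions are extended by $\psi=0$ to $O$, and integrals are over $\R^3$ unless another set is shown. The energy spaces are
\[
\cE:=\{1+u: u\in\mathcal D^{1,2}(\R^3,\mathbb C),\ \eta\in L^2\},\qquad
\cE_O:=\{\psi\in\cE:\psi=0\text{ on }O\},
\]
with the distance $d(\psi,\tilde\psi)^2=\frac12\|\nabla(\psi-\tilde\psi)\|_2^2+\frac14\|\eta-\tilde\eta\|_2^2$. We split the energy as
\[
E=A+T+\frac12\int V|\psi|^2,\qquad A:=\frac12\int|\nabla'\psi|^2,\qquad T:=\frac12\int|\partial_1\psi|^2+\frac14\int\eta^2 .
\]
The momentum and the action are
\[
P(\psi):=\frac12\int w\,\partial_1g,\qquad w:=\eta+f^2=-2f-g^2,\qquad J:=E-cP .
\]
In Section \ref{pre} we check that $P$ is a continuous extension of the usual momentum, and that for a universal constant $C_0>0$,
\begin{equation}\label{mom}
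|P|\le h(A)\,T\quad\text{on }\cE,\qquad h(a):=2^{-1/2}+C_0(a^{1/2}+a).
\end{equation}

We use the word \textit{free} for the problem with $O=\emptyset$ and $V=0$, and we denote its action by $J^\infty$. Solutions always belong to $\cE_O$, or to $\cE$ in the free case.

\begin{definition}
A solution of \eqref{GP} is a ground state if no solution has smaller action. A travelling wave is a free solution $\phi\not\equiv1$, and
\[
S_c:=\inf\{J^\infty(\phi):\phi\text{ is a travelling wave of speed }c\}.
\]
The obstacle is star-shaped (about the axis of the flow) if $x'\cdot\nabla V\le0$ in $\R^3$ and $x'\cdot n\ge0$ on $\partial O$, where $n$ is the outer normal of $O$.
\end{definition}

Balls and radially decreasing potentials centred on the axis are star-shaped. Since $J$ is not bounded below, we minimize it on an open set. Put
\[
E_*:=\inf_{\cE_O}E,\qquad c_*:=\frac1{h(E_*)},\qquad a_c:=h^{-1}(1/c),\qquad
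\cG:=\{\psi\in\cE_O:A(\psi)<a_c\}.
\]
Then $c_*>0$ for every obstacle, $c_*\to\sqrt2$ as $E_*\to0$, and $a_c\to\infty$ as $c\to0$.

\begin{theorem}\label{thm1}
For any obstacle and any $c\in(0,c_*)$, the value $\nu_c:=\inf_{\cG}J$ satisfies $0\le\nu_c\le E_*<a_c$. It is attained at a solution $\psi_c\in\cG$ of \eqref{GP} with $P(\psi_c)\ge0$. If the obstacle is star-shaped, or if $c$ is small enough, then $\psi_c$ is a ground state.
\end{theorem}

A local minimizer gives $J$ a mountain pass (M-P) geometry. There are two obstructions to finding a critical point from it.

The first is that Palais--Smale (PS) sequences need not be bounded. The monotonicity trick \cite{St,Je}, applied to the parameter $c$, would only reach almost every speed. We keep $c$ fixed and apply the trick to a penalization. A Pohozaev identity then bounds the transverse energy $A$ of the penalized solutions. To bound the rest of the energy we rescale the transverse variables and use the absence of one-dimensional waves with equal limits at both ends, a fact also exploited in \cite{Ma2,BR}. Song and Zou \cite{SZ} use the Pohozaev identity on star-shaped domains in the same two ways as we do, in their work on normalized solutions: to show that a local minimizer is a ground state, and to bound the solutions produced by the monotonicity trick.

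\vskip0.1in
The second obstruction is that a travelling wave may escape to infinity and carry away an action of at least $S_c$. As in \cite{BN}, the remedy is a strict upper bound for the M-P level. We get it by placing a wave far from the obstacle, where the two interact like dipoles. Long range attraction was used for a similar purpose by Taubes \cite{Ta} in gauge theory. We do not expand the interaction at infinity. Instead we show that its Fourier transform is bounded and discontinuous at the origin, which is impossible for a function with an integrable negative part.

\begin{theorem}\label{thm2}
Let the obstacle be arbitrary.
\begin{itemize}
\item[(1)] Let $c\in(0,\sqrt2)$, and let $\psi_0$ be a local minimizer of $J$ in $\cE_O$ with $P(\psi_0)\ge0$. Then \eqref{GP} has a solution $\tilde\psi\ne\psi_0$ with $J(\tilde\psi)<J(\psi_0)+S_c$. If the local minimum is strict, one can take $J(\tilde\psi)\ne J(\psi_0)$.
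\item[(2)] For every $c\in(0,c_*)$, problem \eqref{GP} has two solutions $\psi_c$ and $\tilde\psi_c$ with different actions. If $\psi_c$ is a ground state, then $\tilde\psi_c$ lies at a M-P level and
\[
\nu_c<a_c\le J(\tilde\psi_c)<\nu_c+S_c .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Every vortex-free solution has $P\ge0$; see Remark \ref{vfree}. So part (1) applies at every subsonic speed at which a locally minimizing vortex-free flow exists, including speeds above $c_*$.
\end{remark}

\begin{remark}
The last inequality in part (2) says that the barrier $J(\tilde\psi_c)-\nu_c$ is strictly smaller than the action of any travelling wave, however weak the obstacle is.
\end{remark}

\vskip0.1in
\noindent\textbf{Open problems and overview of the paper}
\vskip0.1in

\noindent\textbf{Question 1:} Does Theorem \ref{thm2} hold in $\R^2$?

Our proof does not cover the plane. It uses the invariance of $A$ under dilations of $x'$, both for the energy bound and for the path through a travelling wave.

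\vskip0.1in
\noindent\textbf{Question 2:} Does $\tilde\psi_c$ contain a vortex ring when $c$ is small, and is it unstable for the time-dependent equation?

Theorem \ref{thm2} shows that its action tends to infinity as $c\to0$, but gives no information on its zero set.

\vskip0.1in
Section \ref{pre} contains the basic estimates and identities. Theorem \ref{thm1} is proved in Section \ref{first}. Section \ref{PS} treats (PS) sequences and their limits. In Section \ref{second} we estimate the M-P level and prove Theorem \ref{thm2}.

\section{Preliminary}\label{pre}

We set $\langle z,\tilde z\rangle=\operatorname{Re}(\bar z\tilde z)$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and write $\chi_R=\chi(\cdot/R)$.

\vskip0.1in
First, we estimate the momentum. Since $2|f|\le|\eta|+|u|^2$, we have
\begin{align}
f^4&\le|\eta||u|^3+|u|^6&&\text{everywhere},\label{f1}\\
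f^4&\le5\delta^2(\eta^2+|u|^6)&&\text{where }|u|\le\delta\le1.\label{f2}
\end{align}
Indeed, \eqref{f1} is clear if $|u|\ge1$. If $|u|\le 1$, then
\[
f^4\le\tfrac12|\eta||u|^3+\tfrac12|f||u|^4\le\tfrac12|\eta||u|^3+\tfrac14(|\eta|+|u|^2)|u|^4 .
\]
For \eqref{f2}, use $f^4\le\frac12(\eta^4+|u|^8)$ and $|\eta|\le3\delta$. By \eqref{f1} and dominated convergence, $\psi\mapsto f$ is continuous from $\cE$ to $L^4$. Hence $P$ and $J$ are well defined and continuous. The Cauchy--Schwarz inequality gives
\begin{equation}\label{P1}
\sqrt2\,|P|\le T+\|f\|_4^2\,T^{1/2}.
\end{equation}
Optimizing the Sobolev inequality over dilations of $x_1$ gives
\begin{equation}\label{sob}
\|u\|_6^3\le C\|\partial_1u\|_2\|\nabla'u\|_2^2\le CA\,T^{1/2}.
\end{equation}
Thus $\|f\|_4^4\le C(A+A^2)T$ by \eqref{f1}, and \eqref{mom} follows.

The current $j:=\langle i\psi,\nabla\psi\rangle=(1+f)\nabla g-g\nabla f$ satisfies
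\begin{equation}\label{cur}
j=\nabla\big(g-fg-\tfrac13g^3\big)+G,\qquad G:=-w\nabla g\in L^1,\qquad \int G_1=-2P .
\end{equation}
So $P=-\frac12\int j_1$ when $u$ has compact support, which is the usual definition. It also follows that critical points of $J$ under variations in $C_c^\infty(\Omega)$ solve the equation in \eqref{GP}.

\vskip0.1in
Second, we need a cut-off that respects the energy. For $\psi\in\cE$ with $|\psi|\le M$, put
\begin{equation}\label{cut}
\psi^R:=1+\chi_Ru+\tfrac12\chi_R(1-\chi_R)g^2 .
\end{equation}
Then $w^R=\chi_Rw$, $\eta^R=w^R-(f^R)^2$ and $|f^R|\le|f|+g^2$. Therefore
\[
d(\psi^R,\psi)^2\le C_M\int_{|x|>R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}+\eta^2+f^4+|u|^6\Big).
\]
By Hardy's inequality, $\psi^R\to\psi$ uniformly on compact subsets of $\cE\cap\{|\psi|\le M\}$. On such sets $\psi\mapsto\psi^R$ is continuous with values in $1+H^1$.

\vskip0.1in
Third, for $0\le\eps\le1$ we consider $J_\eps:=J+\frac\eps2\|u\|_2^2$ and its equation
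\begin{equation}\label{GPe}
\Delta\psi+ic\,\partial_1\psi+(\eta-V)\psi=\eps(\psi-1)\quad\text{in }\Omega,\qquad\psi\in\cE_O .
\end{equation}
When $\eps>0$ we also require $u\in H^1$. The functional $J^\infty_\eps$ is defined in the same way. The obstacle enters the Pohozaev identity through
\[
\cR(\psi):=\frac14\int_{\partial O}|\partial_n\psi|^2\,x'\cdot n-\frac14\int(x'\cdot\nabla V)|\psi|^2 .
\]

\begin{proposition}\label{basic}
The following statements hold with or without an obstacle.
\begin{itemize}
\item[(1)] A solution of \eqref{GPe} is smooth in $\overline\Omega$ and tends to $1$ at infinity. Its $C^2(\overline\Omega)$ norm and $|\cR(\psi)|$ are bounded by a constant $C_1$ depending only on the obstacle.
\item[(2)] A solution of \eqref{GPe} satisfies
\begin{equation}\label{poh}
J_\eps(\psi)=A(\psi)+\cR(\psi).
\end{equation}
In particular $T-cP\le C_1$, and $T\le cP$ in the free case. A travelling wave satisfies
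\begin{equation}\label{poh2}
J^\infty=A,\qquad T=cP,\qquad A+\frac14\int\eta^2=\frac12\int|\partial_1\phi|^2 .
\end{equation}
\item[(3)] Let $\psi_k\in\cE_O$ have bounded energy. Along a subsequence, there is $\psi\in\cE_O$ with $\nabla\psi_k\rightharpoonup\nabla\psi$ and $\eta_k\rightharpoonup\eta$ in $L^2$, and the limits
\[
A':=\lim\tfrac12\|\nabla'(\psi_k-\psi)\|_2^2,\qquad T':=\lim d(\psi_k,\psi)^2-A'
\]
exist. Moreover $A(\psi_k)\to A(\psi)+A'$ and
\begin{equation}\label{lsc}
\liminf J(\psi_k)\ge J(\psi)+A'+\big(1-c\,h(A')\big)T'.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Proof to (1):} The cubic term is subcritical, so elliptic regularity gives smoothness. It also gives $\|u\|_{H^2(B_1(y))}\to0$ as $|y|\to\infty$, hence $u\to0$. Let $\rho=|\psi|^2$. Since $|\nabla\psi|^2+cj_1\ge-c^2\rho/4$, at points where $\rho\ge1$ we have
\[
\tfrac12\Delta\rho=|\nabla\psi|^2+cj_1+(\rho-1+V)\rho+\eps(\rho-\operatorname{Re}\psi)\ge(\rho-1-c^2/4)\rho .
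\]
The maximum principle gives $\rho\le1+c^2/4$, as in \cite{Fa}. The other bounds follow from local elliptic estimates.

\vskip0.1in
\noindent\textbf{Proof to (2):} Let
\[
L=\tfrac12|\nabla\psi|^2+\tfrac14\eta^2+\tfrac12V\rho+\tfrac\eps2|u|^2-\tfrac c2w\,\partial_1g
\]
be the density of $J_\eps$. The stress tensor
\[
\Theta_{kl}=L\delta_{kl}-\langle\partial_k\psi,\partial_l\psi\rangle+\tfrac c2\delta_{k1}w\,\partial_lg
\]
is integrable, and \eqref{GPe} gives $\sum_k\partial_k\Theta_{kl}=\frac12\rho\,\partial_lV$ in $\Omega$. On $\partial O$ we have $\nabla\psi=n\,\partial_n\psi$, so
\[
\sum_kn_k\Theta_{kl}=\big(\tfrac14+\tfrac\eps2-\tfrac12|\partial_n\psi|^2\big)n_l .
\]
Inside $O$ the density $L$ equals $\frac14+\frac\eps2$. We test with the field $\chi_Rx'$, whose derivatives are bounded uniformly in $R$, and let $R\to\infty$. This gives
\[
2J_\eps-2A+\frac12\int(x'\cdot\nabla V)\rho=\frac12\int_{\partial O}|\partial_n\psi|^2\,x'\cdot n ,
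\]
which is \eqref{poh}. Since $J_\eps-A\ge T-cP$, with equality for travelling waves, the bounds on $T-cP$ and the first two identities of \eqref{poh2} follow. For a travelling wave, the field $\chi_R(x_1,0,0)$ gives $\int\Theta_{11}=0$, which is the third identity.

\vskip0.1in
\noindent\textbf{Proof to (3):} We may assume that $u_k\to u$ in $L^4_{loc}$, and hence that $\eta_k\rightharpoonup\eta$ and $w_k\rightharpoonup w$ in $L^2$. Expanding the quadratic terms gives the limit of $A(\psi_k)$ and
\begin{equation}\label{exp}
J(\psi_k)=J(\psi)+A'+T'-\frac c2\int(\eta_k-\eta+f_k^2-f^2)\,\partial_1(g_k-g)+o(1).
\end{equation}
We have $f_k^2\to f^2$ in $L^2(B_R)$. Outside $B_R$ we apply \eqref{f1} to $f_k$. Letting $R\to\infty$, we get
\[
\limsup\|f_k^2-f^2\|_2^2\le\limsup\big(\|\eta_k-\eta\|_2\|u_k-u\|_6^3+\|u_k-u\|_6^6\big).
\]
The proof of \eqref{mom} now applies to the differences. It bounds the term containing the integral in \eqref{exp} by $c\,h(A')T'+o(1)$.
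\end{proof}

\section{Proof to Theorem \ref{thm1}}\label{first}

\begin{proof}[Proof to Theorem \ref{thm1}]
By \eqref{mom},
\begin{equation}\label{well}
J\ge A+\big(1-c\,h(A)\big)T+\frac12\int V|\psi|^2\ge A\qquad\text{on }\overline{\cG}.
\end{equation}
In particular $\nu_c\ge0$, and $J\ge a_c$ on $\partial\cG$.

The condition $c<c_*$ means that $E_*<a_c$. Complex conjugation preserves $E$ and $A$ and changes the sign of $P$. So if $E(\psi)<a_c$, both $\psi$ and $\bar\psi$ lie in $\cG$, and one of them has action at most $E(\psi)$. Hence $\nu_c\le E_*$.

Let $\psi_k\in\cG$ be a minimizing sequence. By \eqref{well}, $\limsup A(\psi_k)\le\nu_c<a_c$ and the energies are bounded. Proposition \ref{basic} (3) gives a limit $\psi_c$ with $A(\psi_c)+A'<a_c$. Thus $\psi_c\in\cG$ and $c\,h(A')<1$, and \eqref{lsc} gives $J(\psi_c)=\nu_c$. Since $\cG$ is open, $\psi_c$ is a local minimizer and solves \eqref{GP}. From $J(\psi_c)\le J(\bar\psi_c)$ we get $P(\psi_c)\ge0$.

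Suppose that a solution $\psi$ has $J(\psi)<\nu_c$. By \eqref{poh},
\[
A(\psi)<E_*-\cR(\psi).
\]
For a star-shaped obstacle, $\cR(\psi)\ge0$. For any obstacle, $E_*+C_1<a_c$ when $c$ is small. In both cases $\psi\in\cG$, which contradicts the definition of $\nu_c$.
\end{proof}

\section{Bounded (PS) sequences and their limits}\label{PS}

Fix $c\in(0,\sqrt2)$. We work in the affine Hilbert space
\[
\cH:=\{\psi\in1+H^1(\R^3,\mathbb C):\psi=0\text{ on }O\},
\]
which embeds continuously in $\cE_O$. On $\cH$ we have $P=-\int f\,\partial_1g$, and $J_\eps$ is of class $C^1$. This section proves the following alternative.

\begin{proposition}\label{alt}
Let $\Gamma$ be the set of continuous paths in $\cH$ joining two given points $\zeta_0$ and $\zeta_1$. Suppose that
\[
m:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}J(\gamma(t))>\max\{J(\zeta_0),J(\zeta_1)\}.
\]
Then \eqref{GP} has a solution $\psi$ with $J(\psi)=m$ or $J(\psi)\le m-S_c$.
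\end{proposition}

We use the following result of Jeanjean \cite[Theorem 1.1]{Je}.

\begin{theorem}[Monotonicity trick]\label{trick}
Let $I_\lambda=\mathcal A-\lambda\mathcal B$ be $C^1$ functionals on a Banach space, with $\lambda$ in an interval of positive numbers. Assume that $\mathcal B\ge0$ and that $\mathcal A$ is coercive. Assume also that, for each $\lambda$, the min-max level over paths joining two fixed points exceeds the values of $I_\lambda$ at these points. Then, for almost every $\lambda$, $I_\lambda$ has a bounded (PS) sequence at that level.
\end{theorem}

For $\eps>0$, bounded (PS) sequences split in the manner of \cite{BC}.

\begin{lemma}\label{split}
Let $\eps>0$, and suppose that $J_\eps$ has a bounded (PS) sequence in $\cH$ at level $\ell$. Then there are a solution $\psi$ of \eqref{GPe} and free solutions $\phi^1,\dots,\phi^N\not\equiv1$ of \eqref{GPe}, with $N\ge0$, such that
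\begin{equation}\label{sum}
\ell=\cR(\psi)+A(\psi)+\sum_{i=1}^NA(\phi^i).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in H^1$ we have $I(u):=J_\eps^\infty(1+u)=Q(u)+\int(f|u|^2+\frac14|u|^4)$, where
\[
Q(u)=\int\big(\tfrac12|\nabla u|^2+f^2+cf\,\partial_1g+\tfrac\eps2|u|^2\big).
\]
The form $Q$ is coercive on $H^1$, because $c<\sqrt2$ and $\eps>0$.

A subsequence of the (PS) sequence $\psi_k$ converges weakly to a solution $\psi$. Testing with $\chi_R^2(\psi_k-\psi)$ shows that $r_k:=\psi_k-\psi\to0$ in $H^1_{loc}$. By the Br\'ezis--Lieb lemma \cite{BL}, $r_k$ is a (PS) sequence of $I$ at level $\ell-J_\eps(\psi)$.

If $r_k\to0$ in $L^3\cap L^4$, then $I'(r_k)r_k\to0$ gives $r_k\to0$ in $H^1$. Otherwise Lions' lemma \cite{Lio} shows that translates of $r_k$ have a nonzero weak limit, which is a critical point of $I$. We subtract it and repeat the argument. At each step the levels add, and so do the squared $H^1$ norms, up to $o(1)$. Nonzero critical points of $I$ have norm bounded below, so the process stops. Thus $\ell=J_\eps(\psi)+\sum_iJ_\eps^\infty(\phi^i)$, and \eqref{poh} gives \eqref{sum}.
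\end{proof}

Formula \eqref{sum} controls only $A$. The next lemma controls the rest of the energy.

\begin{lemma}[Energy bound]\label{bound}
Let $0\le\eps_k\to0$, and let $\psi_k$ solve \eqref{GPe} with $\eps=\eps_k$, with or without the obstacle. If $A(\psi_k)$ is bounded, then so is $E(\psi_k)$.
\end{lemma}

\begin{proof}
The term containing $V$ is bounded by Proposition \ref{basic} (1). Suppose that $T_k:=T(\psi_k)\to\infty$ along a subsequence, and put
\[
v_k(x)=u_k\big(x_1,\sqrt{T_k}\,x_2,\sqrt{T_k}\,x_3\big).
\]
Then $A(1+v_k)=A(\psi_k)$ and $T(1+v_k)=1$. By Proposition \ref{basic} (2),
\[
cP(1+v_k)=cP(\psi_k)/T_k\ge1-o(1).
\]
Since $c<\sqrt2$, \eqref{P1} gives $\liminf\|\operatorname{Re}v_k\|_4>0$. The $v_k$ are bounded in $\mathcal D^{1,2}\cap L^\infty$. So, by \eqref{f2}, there is $\delta>0$ such that the measure of $\{|v_k|>\delta\}$ stays away from zero. Lieb's lemma \cite[Lemma 6]{Lie} says that a bounded sequence in $H^1$ with this property has, after translations, a nonzero weak limit. We apply it to $(|v_k|-\delta/2)_+$. Thus translates of $v_k$ converge along a subsequence, weakly and in $L^4_{loc}$, to some $v\not\equiv0$ with $\Psi:=1+v\in\cE$.

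In the rescaled equation the transverse Laplacian has the factor $T_k^{-1}$. The rescaled obstacle lies within distance $CT_k^{-1/2}$ of a line parallel to the $x_1$-axis. Hence
\[
\partial_1^2\Psi+ic\,\partial_1\Psi+(1-|\Psi|^2)\Psi=0
\]
in distributions, away from at most one such line. By Fubini's theorem, on almost every line parallel to the $x_1$-axis, $\Psi$ is a finite energy solution of this ordinary differential equation and $v\in L^6(\R)$.

The nonconstant finite energy solutions on $\R$ are, up to translations and constant phases,
\[
\sqrt{1-\tfrac{c^2}2}\,\tanh\Big(\tfrac{\sqrt{2-c^2}}2\,x_1\Big)-\frac{ic}{\sqrt2};
\]
see \cite{BGS}. They have different limits at $\pm\infty$, which is incompatible with $v\in L^6(\R)$. So $v\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{wave}
Let $0\le\eps_k\to0$, and let $\phi_k\not\equiv1$ be free solutions of \eqref{GPe} with $\eps=\eps_k$ and $A(\phi_k)$ bounded. Then there is a travelling wave $\phi$ with $A(\phi)\le\liminf A(\phi_k)$. In particular, $S_c$ is attained and positive.
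\end{lemma}

\begin{proof}
We have $0<T\le cP$ at $\phi_k$. By \eqref{P1}, $\|f_k\|_4^4\ge(\sqrt2/c-1)^2\,T$. On the other hand, if $\|u_k\|_\infty\le\delta\le1$, then \eqref{f2} and \eqref{sob} give $\|f_k\|_4^4\le C\delta^2(1+A^2)T$. So $\|u_k\|_\infty$ is bounded away from zero.

We translate a maximum point of $|u_k|$ to the origin. By Proposition \ref{basic} (1) and Lemma \ref{bound}, a subsequence converges in $C^1_{loc}$ to a travelling wave $\phi$. Fatou's lemma gives the inequality.

Travelling waves exist by \cite{Ma2}, and their action equals $A$. The last assertion follows by taking a minimizing sequence with $\eps_k=0$.
\end{proof}

\begin{proof}[Proof to Proposition \ref{alt}]
Let $m_\eps=\inf_{\gamma\in\Gamma}\max_tJ_\eps(\gamma(t))$. Each path is bounded in $H^1$, so $m_\eps\downarrow m$ as $\eps\downarrow0$. In particular $m_\eps>\max\{J_\eps(\zeta_0),J_\eps(\zeta_1)\}$ for small $\eps$. We write
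\[
J_\eps=J_1-(1-\eps)\tfrac12\|u\|_2^2 .
\]
The functional $J_1$ is coercive, since $|P|\le\frac12\|u\|_2\|\partial_1u\|_2$ on $\cH$ and $c<2$. Theorem \ref{trick} and Lemma \ref{split} give $\eps_k\downarrow0$ and solutions $\psi_k$, $\phi_k^i$ with
\begin{equation}\label{sumk}
m_{\eps_k}=\cR(\psi_k)+A(\psi_k)+\sum_{i=1}^{N_k}A(\phi_k^i).
\end{equation}
Since $|\cR(\psi_k)|\le C_1$, all the terms are bounded. By Lemma \ref{bound}, a subsequence of $\psi_k$ converges in $C^1_{loc}(\overline\Omega)$ to a solution $\psi\in\cE_O$ of \eqref{GP}. Then $\cR(\psi_k)\to\cR(\psi)$, and $J(\psi)=\cR(\psi)+A(\psi)$. After passing to a further subsequence, we are in one of three cases.

\vskip0.1in
\noindent\textbf{Case 1:} $N_k\ge1$ for all $k$. Lemma \ref{wave} gives $\liminf A(\phi^1_k)\ge S_c$. So \eqref{sumk} and Fatou's lemma give $m\ge J(\psi)+S_c$.

\vskip0.1in
\noindent\textbf{Case 2:} $N_k=0$, and $|u_k(y_k)|\ge\delta>0$ for some points with $|y_k|\to\infty$. Then a subsequence of $\psi_k(\cdot+y_k)$ converges locally to a travelling wave. Hence $\liminf A(\psi_k)\ge A(\psi)+S_c$, and again $m\ge J(\psi)+S_c$.

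\vskip0.1in
\noindent\textbf{Case 3:} $N_k=0$, and $u_k(x)\to0$ as $|x|\to\infty$, uniformly in $k$. For $R$ large and $|x|\ge R$, write $\psi_k=\varrho e^{i\varphi}$, where $z:=\varrho-1$ and $\varphi$ are uniformly small. The equation becomes
\begin{align*}
-\Delta\varrho+\varrho|\nabla\varphi|^2+c\varrho\,\partial_1\varphi-\eta_k\varrho+\eps_k(\varrho-\cos\varphi)&=0,\\
-\operatorname{div}(\varrho^2\nabla\varphi)+\tfrac c2\partial_1\eta_k+\eps_k\varrho\sin\varphi&=0 .
\end{align*}
We test the first equation with $(1-\chi_R)z$ and the second with $(1-\chi_R)\varphi$, and add. The terms with $\eps_k$ give $z(\varrho-\cos\varphi)+\varrho\varphi\sin\varphi\ge0$. Up to a small relative error, the other terms without $\nabla\chi_R$ give
\[
|\nabla z|^2+|\nabla\varphi|^2+2z^2+2cz\,\partial_1\varphi .
\]
This form is positive definite because $c<\sqrt2$. Therefore
\[
\int_{|x|>2R}|\nabla\psi_k|^2\le C\int|\nabla\chi_R|\,|u_k|\,(|\nabla\psi_k|+|\eta_k|).
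\]
The norm $\|\nabla\chi_R\|_3$ does not depend on $R$. So the limit of the right side as $k\to\infty$ is at most
\[
C\|u\|_6\,\big\||\nabla\psi|+|\eta|\big\|_{L^2(|x|>R)},
\]
which tends to $0$ as $R\to\infty$. Hence $A(\psi_k)\to A(\psi)$, and \eqref{sumk} gives $m=J(\psi)$.
\end{proof}

\section{Proof to Theorem \ref{thm2}}\label{second}

The remaining ingredient is an upper bound for the M-P level.

\begin{proposition}[Estimate of the M-P level]\label{level}
Let $\psi_0$ solve \eqref{GP} with $P(\psi_0)\ge0$. There is a continuous path $\gamma:[0,1]\to\cE_O$, bounded in $L^\infty$, such that
\[
\gamma(0)=\psi_0,\qquad J(\gamma(1))<J(\psi_0),\qquad \max_{t}J(\gamma(t))<J(\psi_0)+S_c .
\]
\end{proposition}

Fix a travelling wave $\phi$ with $J^\infty(\phi)=S_c$. We first build a path through $\phi$ which, near its highest point, changes $\phi$ only on a bounded set.

\begin{lemma}\label{path}
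There are $R,\kappa>0$, $t_0\in(0,1)$ and a continuous path $[-1,1]\ni t\mapsto\phi^t\in\cE$, bounded in $L^\infty$, such that:
\begin{itemize}
\item[(1)] $\phi^{-1}\equiv1$, $\phi^0=\phi$, $J^\infty(\phi^1)<0$, and $J^\infty(\phi^t)<S_c$ for $t\ne0$;
\item[(2)] for $|t|\le t_0$, we have $J^\infty(\phi^t)\le S_c-\kappa t^2$, $\phi^t=\phi$ outside $B_{2R}$, and $\|\phi^t-\phi\|_{C^1}\le C|t|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=\frac12\int|\partial_1\psi|^2$, $U=\frac14\int\eta^2$ and $B=K+U-cP$, so that $J^\infty=A+B$. For $\psi\in\cE$, the dilation $\psi_{\lambda,\sigma}(x)=\psi(x_1/\lambda,x_2/\sigma,x_3/\sigma)$ satisfies
\begin{equation}\label{dil}
A(\psi_{\lambda,\sigma})=\lambda A,\qquad B(\psi_{\lambda,\sigma})=\sigma^2(K/\lambda+\lambda U-cP).
\end{equation}
Take $\psi=\phi$, $\lambda=e^t$ and $\sigma=e^{\beta t}$ with $\beta=K/A$. By \eqref{poh2}, at $t=0$ we have
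\begin{equation}\label{der}
B=0,\qquad \frac{dB}{dt}=-A<0,\qquad \frac{d^2J^\infty}{dt^2}=2K-4\beta A<0 .
\end{equation}

Now let $\Phi_t$ be the flow of the field $\chi_R(x)(x_1,\beta x_2,\beta x_3)$, and put $\phi^t=\phi\circ\Phi_{-t}$ for small $|t|$. After a change of variables, $A(\phi^t)$ and $B(\phi^t)$ are integrals of the $L^1$ functions $\langle\partial_k\phi,\partial_l\phi\rangle$, $\eta^2$ and $w\,\partial_kg$ against smooth functions of $D\Phi_t$. The matrix $D\Phi_t$ and its $t$-derivatives are bounded uniformly in $R$. For small $|t|$ they agree on $B_{R/2}$ with those of the dilation. By dominated convergence, the two strict inequalities in \eqref{der} hold for $\phi^t$ when $R$ is large. Also $\frac d{dt}J^\infty(\phi^t)=0$ at $t=0$, because $\phi$ is a solution. So (2) holds for a small $t_0$, and
\[
B(\phi^{t_0})<0<B(\phi^{-t_0}).
\]

We continue the path beyond $t_0$ by $(\phi^{t_0})_{1,\sigma}$, with $\sigma$ increasing from $1$. By \eqref{dil}, the action decreases to $-\infty$.

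For the other end, let $\psi=\phi^{-t_0}$, so that $A(\psi)<J^\infty(\psi)<S_c$. We first follow $\psi_{1,\sigma}$ as $\sigma$ decreases from $1$ to a small $\sigma_0$. This lowers the action. We then follow $\psi_{s,s\sigma_0}$ as $s$ decreases from $1$ to $0$. On this part the action is at most $A(\psi)+C\sigma_0^2<S_c$, and $\psi_{s,s\sigma_0}\to1$ in $\cE$. A reparametrization gives (1).
\end{proof}

Next we describe solutions at low frequencies. For a solution $\psi$, with or without the obstacle, put $q:=|\nabla\psi|^2+\eta^2+V|\psi|^2\in L^1$. Taking the scalar product of the equation with $i\psi$ and with $\psi$ gives
\begin{equation}\label{hydro}
\operatorname{div}j=\tfrac c2\,\partial_1\eta,\qquad \eta-\tfrac12\Delta\eta=cj_1+q .
\end{equation}
These identities hold in distributions on all of $\R^3$. Indeed, $j=0$ and $\eta=q=1$ inside $O$, while $j$, $\eta$ and $\nabla\eta$ are continuous across $\partial O$. With $G$ as in \eqref{cur}, define
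\[
\overline G:=\int G,\qquad \mu:=c\,\overline G_1+\int q,\qquad D:=\tfrac c2\,\mu\,e_1-\overline G .
\]
The vector $D$ plays the role of the dipole moment. Since $\overline G_1=-2P$,
\begin{equation}\label{dip}
D_1=\frac c2\int q+(2-c^2)P .
\end{equation}
We use the Fourier transform $\hat F(\xi)=\int F(x)e^{-ix\cdot\xi}dx$.

\begin{lemma}\label{four}
The functions $\hat\jmath$ and $(1+|\xi|^2)\hat\eta$ are bounded, and continuous on $\R^3\setminus\{0\}$. For each unit vector $\theta$, as $r\downarrow0$,
\[
\hat\jmath(r\theta)\to\overline G+s(\theta)\theta,\qquad \hat\eta(r\theta)\to\mu+c\,\theta_1s(\theta),\qquad\text{where }\ s(\theta):=\frac{\theta\cdot D}{1-c^2\theta_1^2/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{cur}, $j-G$ is a gradient, and it lies in $L^2$ since $\psi$ is bounded. So $\hat\jmath=\hat G+\tilde s\,\theta$ for a scalar function $\tilde s$, where $\theta=\xi/|\xi|$. The equations \eqref{hydro} become
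\begin{equation}\label{lin}
\theta\cdot\hat G+\tilde s=\tfrac c2\theta_1\hat\eta,\qquad (1+\tfrac12|\xi|^2)\hat\eta=c\,\hat G_1+c\,\theta_1\tilde s+\hat q .
\end{equation}
Hence
\[
\hat\eta=\frac{\hat q+c\,\hat G_1-c\,\theta_1\,\theta\cdot\hat G}{1+|\xi|^2/2-c^2\theta_1^2/2}.
\]
The functions $\hat G$ and $\hat q$ are bounded and continuous, and $c^2<2$. This proves the first assertion and the existence of the radial limits. Their values are found by letting $r\downarrow0$ in \eqref{lin}.
\end{proof}

\begin{remark}\label{vfree}
Call a solution vortex-free if $\psi=|\psi|e^{i\varphi}$ with a real $\varphi\in\mathcal D^{1,2}(\R^3)$. Then $G+\eta\nabla\varphi$ is an integrable gradient, so its integral vanishes and $2P=\int\eta\,\partial_1\varphi$. Testing the first equation of \eqref{hydro} with $\varphi$ gives $cP=\int|\psi|^2|\nabla\varphi|^2\ge0$.
\end{remark}

\begin{proof}[Proof to Proposition \ref{level}]
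We shall use the path $\psi_0\,\phi^t(\cdot-y)$ for a suitable $y\in\R^3$. It lies in $\cE_O$, and it is continuous because multiplication is continuous on $L^\infty$-bounded subsets of $\cE$. Let $j,\eta,q$ be the quantities attached to $\psi_0$. For a bounded $\tilde\phi\in\cE$, let $\tilde\jmath,\tilde\eta,\tilde q$ be those attached to $\tilde\phi$, with $V=0$. Define
\[
W(y,\tilde\phi):=J\big(\psi_0\,\tilde\phi(\cdot-y)\big)-J(\psi_0)-J^\infty(\tilde\phi).
\]

\noindent\textbf{Step 1: the interaction.} The product $\Psi=\psi_0\tilde\phi$ has current $|\tilde\phi|^2j+|\psi_0|^2\tilde\jmath$, and
\begin{align*}
1-|\Psi|^2&=\eta+\tilde\eta-\eta\tilde\eta,\\
|\nabla\Psi|^2&=|\tilde\phi|^2|\nabla\psi_0|^2+|\psi_0|^2|\nabla\tilde\phi|^2+\tfrac12\nabla\eta\cdot\nabla\tilde\eta+2j\cdot\tilde\jmath .
\end{align*}
If both factors equal $1$ outside a ball, the formula $P=-\frac12\int j_1$ gives
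\[
P(\Psi)=P(\psi_0)+P(\tilde\phi)+\frac12\int(\tilde\eta j_1+\eta\tilde\jmath_1).
\]
By the approximation \eqref{cut}, this holds for all bounded factors in $\cE$. Therefore
\begin{align}
W(y,\tilde\phi)=\int\Big[&\,j\cdot\tilde\jmath+\tfrac14\nabla\eta\cdot\nabla\tilde\eta+\tfrac12\eta\tilde\eta+\tfrac14\eta^2\tilde\eta^2\nonumber\\
&-\tfrac12\tilde\eta\,(cj_1+q)-\tfrac12\eta\,(c\tilde\jmath_1+\tilde q)\Big]dx,\label{W}
\end{align}
where the functions with a tilde are evaluated at $x-y$.

Along the path $\phi^t$, the functions $\tilde\jmath,\tilde\eta,\nabla\tilde\eta$ stay in a compact subset of $L^2$, and $\tilde q,\tilde\eta^2$ stay in a compact subset of $L^1$. Also $j,\eta,\nabla\eta,q\in L^2$, and $\eta$ is bounded and tends to $0$ at infinity. Hence $W(y,\phi^t)$ is bounded, and
\begin{equation}\label{far}
\max_{|t|\le1}|W(y,\phi^t)|\to0\qquad\text{as }|y|\to\infty .
\end{equation}

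Write $W(y)=W(y,\phi)$. By Lemma \ref{path} (2) and \eqref{W}, for $|t|\le t_0$ we have
\[
|W(y,\phi^t)-W(y)|\le|t|\,b(y),\qquad b(y):=C\int_{B_{2R}(y)}(|\nabla\psi_0|+|\eta|+V).
\]
By Young's inequality $b\in L^2$, so $k:=b^2/(4\kappa)\in L^1$. Since $|t|b-\kappa t^2\le k$, we obtain
\begin{equation}\label{top}
\max_{|t|\le t_0}J\big(\psi_0\,\phi^t(\cdot-y)\big)\le J(\psi_0)+S_c+W(y)+k(y).
\end{equation}

\noindent\textbf{Step 2: $\widehat W$ is bounded and has no limit at the origin.} From now on $\tilde\phi=\phi$. Both factors satisfy the second equation of \eqref{hydro}, so \eqref{W} reduces to
\[
W(y)=\int\Big[j\cdot\tilde\jmath-\tfrac12\eta\tilde\eta-\tfrac14\nabla\eta\cdot\nabla\tilde\eta+\tfrac14\eta^2\tilde\eta^2\Big]dx .
\]
Each term is a correlation of two real $L^2$ functions or of two real $L^1$ functions. Hence
\[
\widehat W=\hat\jmath\cdot\overline{\hat{\tilde\jmath}}-\big(\tfrac12+\tfrac14|\xi|^2\big)\hat\eta\,\overline{\hat{\tilde\eta}}+\tfrac14\widehat{\eta^2}\;\overline{\widehat{\tilde\eta^2}} .
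\]
By Lemma \ref{four}, $\widehat W$ is bounded, and continuous away from $0$. Let $s,D$ belong to $\psi_0$, and let $s',D'$ belong to $\phi$. In the radial limit of $\widehat W$, the terms containing $s$ or $s'$ add up to
\[
-s\,\theta\cdot D'-s'\,\theta\cdot D+ss'(1-c^2\theta_1^2/2).
\]
So there is a constant $C_2$, independent of $\theta$, such that
\begin{equation}\label{jump}
\lim_{r\downarrow0}\widehat W(r\theta)=C_2-\frac{(\theta\cdot D)(\theta\cdot D')}{1-c^2\theta_1^2/2}.
\end{equation}

The obstacle is nontrivial, so $\int q>0$. Since $P(\psi_0)\ge0$, \eqref{dip} gives $D_1>0$. Likewise $D_1'>0$, because $cP(\phi)=T(\phi)>0$. The fraction in \eqref{jump} is therefore positive for $\theta=e_1$ and zero for $\theta\perp D$. So $\widehat W$ has no limit at the origin.

\vskip0.1in
\noindent\textbf{Step 3: $W(y)+k(y)<0$ for some arbitrarily large $|y|$.} Suppose not. Since $W$ is bounded, we can add to $k$ a multiple of the indicator function of a ball and obtain $k_1\in L^1$ with $F:=W+k_1\ge0$ everywhere. The function $\hat F$ is bounded. The Fourier transform of a Gaussian is positive, so Parseval's formula gives
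\[
\int F(y)e^{-\delta|y|^2}dy\le\|\hat F\|_\infty\qquad\text{for all }\delta>0 .
\]
By monotone convergence $F\in L^1$, and so $W\in L^1$. Then $\widehat W$ is continuous at the origin, which contradicts Step 2.

\vskip0.1in
Choose $y$ as in Step 3, with $|y|$ large. By \eqref{top}, the action of $\psi_0\,\phi^t(\cdot-y)$ is less than $J(\psi_0)+S_c$ for $|t|\le t_0$. For $t_0\le|t|\le1$ the same bound follows from \eqref{far} and Lemma \ref{path} (1). These two facts also show that the action at $t=1$ is less than $J(\psi_0)$. At $t=-1$ the path equals $\psi_0$. A reparametrization gives $\gamma$.
\end{proof}

\begin{proof}[Proof to Theorem \ref{thm2}]
Suppose first that $P(\psi_0)\ge0$ and that $\psi_0$ lies in an open set $\mathcal U\subset\cE_O$ with
\begin{equation}\label{gap}
J(\psi_0)=\inf_{\mathcal U}J<\inf_{\partial\mathcal U}J .
\end{equation}
Let $\gamma$ be the path of Proposition \ref{level}, and let $\gamma^R$ be its cut-off \eqref{cut}. For $R$ large, $\gamma^R$ is a continuous path in $\cH$ on which $J<J(\psi_0)+S_c$. Its endpoints satisfy
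\[
\zeta_0\in\mathcal U,\qquad J(\zeta_0)<\inf_{\partial\mathcal U}J,\qquad J(\zeta_1)<J(\psi_0).
\]
In particular $\zeta_1\notin\mathcal U$, so every path from $\zeta_0$ to $\zeta_1$ meets $\partial\mathcal U$. The corresponding M-P level satisfies
\begin{equation}\label{m}
\max\{J(\zeta_0),J(\zeta_1)\}<\inf_{\partial\mathcal U}J\le m<J(\psi_0)+S_c .
\end{equation}
Proposition \ref{alt} gives a solution $\tilde\psi$ with
\[
J(\tilde\psi)=m>J(\psi_0)\qquad\text{or}\qquad J(\tilde\psi)\le m-S_c<J(\psi_0).
\]
In both cases $J(\tilde\psi)\ne J(\psi_0)$ and $J(\tilde\psi)<J(\psi_0)+S_c$. If $\psi_0$ is a ground state, only the first case is possible.

\vskip0.1in
\noindent\textbf{Proof to (2):} By Theorem \ref{thm1} and \eqref{well}, condition \eqref{gap} holds for $\psi_0=\psi_c$ and $\mathcal U=\cG$, with $\inf_{\partial\cG}J\ge a_c>\nu_c$. The claims follow from \eqref{m} and the alternative above.

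\vskip0.1in
\noindent\textbf{Proof to (1):} Choose $r>0$ with $4r^2<a_c$ such that $\psi_0$ minimizes $J$ on the ball of radius $2r$ about $\psi_0$. If \eqref{gap} holds for the open ball of radius $r$, we are done.

Otherwise there are $\psi_k$ with $d(\psi_k,\psi_0)=r$ and $J(\psi_k)\to J(\psi_0)$. Let $\psi$, $A'$ and $T'$ be given by Proposition \ref{basic} (3). Then $d(\psi,\psi_0)\le r$, so $J(\psi)\ge J(\psi_0)$. Also $A'\le4r^2<a_c$, so $c\,h(A')<1$. Now \eqref{lsc} forces $A'=T'=0$. Thus $d(\psi,\psi_0)=r$ and $J(\psi)=J(\psi_0)$. So $\psi$ is another local minimizer, and hence a second solution. If the local minimum at $\psi_0$ is strict, this case cannot occur for small $r$.
\end{proof}

\end{document}
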